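\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Large deviations for integrate-and-fire networks]
{Large Deviations through Blow-ups for Spatially Extended
Integrate-and-Fire Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider networks of $N$ noisy integrate-and-fire neurons, in which
each spike resets the emitting neuron and instantaneously excites the
others. A positive fraction of the network may then fire at the same
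time. We prove a full large deviations principle for the empirical
measure and the spike pattern, on an arbitrary bounded time interval and
through such synchronizations. The neurons may have a continuum of
types, and may also interact through slow synapses of either sign. The
rate functional is a relative entropy, restricted by a cascade
condition. No uniqueness or regularity of the mean-field equation is
used.
\end{abstract}

\maketitle

\section{Introduction}

A large system of weakly coupled particles is described, to leading
order, by a McKean--Vlasov equation. When the coupling enters through a
regular drift, the probability of any other behavior is known on the
exponential scale \cite{DG,BDF}. Results of this kind are available for
several models of neural activity, such as spatially extended networks
of rate neurons \cite{CT} and Hawkes processes \cite{GZ}. In these
models a neuron feels the others through its drift or its jump
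intensity.

Networks of integrate-and-fire neurons are more singular. A neuron fires
when its potential reaches a threshold, and the spike displaces the other
potentials at once. One spike may thus set off a cascade involving a
macroscopic part of the network. The typical behavior of such networks
has been studied at length. To our knowledge, their large deviations
have remained open, even for a single population with weak coupling.

\subsection{Integrate-and-fire networks}
In the simplest version of the model \cite{OBH,DIRT2}, the potentials
solve
\begin{equation}\label{e:one}
V^i_t=V^i_0+\int_0^t b(V^i_s)\,ds+B^i_t
+\frac{\alpha}{N}\sum_{l=1}^N M^l_t-M^i_t ,
\end{equation}
where the $B^i$ are independent Brownian motions, $M^i_t$ counts the
times at which neuron $i$ has reached the threshold $1$, and
$0<\alpha<1$. The mean-field equation has a global regular solution if
the initial potential is deterministic and $\alpha$ is small
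\cite{DIRT1}. For every $\alpha$, however, there are data for which the
firing rate blows up \cite{CCP}. Delarue, Inglis, Rubenthaler and Tanr\'e
\cite{DIRT2} introduced \emph{physical solutions}, which continue past
blow-ups. They proved that these describe the limit points of
\eqref{e:one}. Their result is the closest to ours.

Blow-ups disappear if spikes are transmitted smoothly \cite{IT}. They
persist in the related models in which a particle is removed at its first
hit. For those we refer to \cite{HLS,NS,DNS,CRS}, and to \cite{FS} for
heterogeneous interactions. These works concern well-posedness and
mean-field limits.

\subsection{Outline of the results}
We study a spatially extended version of \eqref{e:one}. Each neuron has
a type in a compact space, and the kicks are given by a continuous
nonnegative kernel. We also allow for slow synaptic currents, excitatory
or inhibitory.

Let $\mu^N$ be the empirical measure of the types and paths, and $m^N$
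the empirical measure of the spikes. Theorem~\ref{t:ld} states that
$(\mu^N,m^N)$ satisfies a large deviations principle with speed $N$. The
rate of a pair $(\mu,m)$ is the relative entropy of $\mu$ with respect to
the law of a single neuron driven by $m$, provided two constraints hold.
The first says that $\mu$ reproduces the spike pattern $m$. The second
says that cascades are self-sustained. If either fails, the rate is
infinite.

The theorem holds in the whole range of couplings corresponding to
$\alpha<1$. It implies that the network concentrates exponentially fast
on the set of admissible mean-field solutions, also after blow-ups.
Singular spike patterns cannot be avoided by taking $\alpha$ small: we
show that a macroscopic synchronization has finite cost for every
$\alpha>0$.

\subsection{Outline of the proof}
The upper bound follows from Sanov's theorem, once the two constraints
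are shown to pass to the limit. For the lower bound we use the relative
entropy method, in the form given in \cite[Section~3.2]{M}. One needs a
tilted dynamics which has the right entropy and converges to the
prescribed pair. Tilting the neurons to the law $\mu$ is not enough,
since $\mu$ may be compatible with several spike patterns. We must show
that laws which force the pattern are dense in entropy. This is
Proposition~\ref{p:dense}, the core of the paper.

Its proof modifies each path for a short time \emph{after} each spike.
The original input then stays an upper bound, by monotonicity; see
\cite{CRS} for the use of this monotonicity in the absorbing model. The
modification makes a slightly delayed input a lower bound. Where the
input moves slowly, the Brownian overshoot of the threshold suffices.
Where it moves fast, we replace the Brownian displacement by a Metropolis
step \cite{Me}. This preserves exactly the distribution of distances to
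the threshold, and hence the cascade condition. Both operations have
vanishing cost. The intermediate regime would have a positive cost, but
in the appendix we show that it carries no mass.

\section{Main results}

\subsection{Notation}
We fix $T>0$ and a compact metric space $\Theta$. For $x\in C(\Theta)$,
$|x|$ is the supremum norm. Inequalities in $C(\Theta)$ are pointwise;
in particular $x<x'$ means strict inequality at every point. We set
$\mc C=C([0,T])$, $\|z\|_t=\sup_{s\le t}|z_s|$ and $\|z\|=\|z\|_T$. The
space $\mc P$ of probability measures on $\Theta\times\mc C$ carries the
weak topology. The space $\mc M$ of finite measures on
$\Theta\times[0,T)$ carries the vague topology. Both are metrizable.
Relative entropy is denoted by $\Ent(\cdot|\cdot)$.

\subsection{The network}
We assume the following throughout.
\begin{itemize}
\item[\textbf{H1)}] The types $\theta_i=\theta_i^N\in\Theta$, $i\le N$,
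are deterministic, and $N^{-1}\sum_i\delta_{\theta_i}$ converges weakly
to a probability $\sigma$.
\item[\textbf{H2)}] $A:\Theta^2\to[0,\infty)$ is continuous, and
$\alpha:=\max_\theta\int A(\theta,\theta')\,\sigma(d\theta')<1$.
\item[\textbf{H3)}] $b:\Theta\times\bb R\to\bb R$ is continuous, and
uniformly Lipschitz in its second variable.
$K:\Theta^2\times\bb R\to\bb R$ is continuous, and
$K(\cdot,\cdot,r)=0$ for $r\le0$.
\item[\textbf{H4)}] The initial potentials are independent, and
independent of the Brownian motions. Their common law $\nu$ is supported
in $(-\infty,1-\eps_0]$ for some $\eps_0>0$, and
$\int e^{cv^2}\nu(dv)<\infty$ for some $c>0$.
\end{itemize}
The support condition is the one used in \cite{DIRT2}. We write $P$ for
the law of Brownian motion with initial distribution $\nu$, and
$\bP=\sigma\otimes P$.

A measure $m\in\mc M$ produces an instantaneous input and a slow current,
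\begin{align*}
\Lambda^m_t(\theta)&=\int A(\theta,\theta')\one_{\{s\le t\}}\,m(d\theta',ds),\\
J^m_t(\theta)&=\int K(\theta,\theta',t-s)\,m(d\theta',ds).
\end{align*}
Let $m^N$ give mass $1/N$ to $(\theta_i,t)$ for each spike of neuron $i$
at a time $t<T$. Let $M^i_t$ count the spikes of neuron $i$ up to time
$t$. The network is
\begin{equation}\label{e:net}
\begin{gathered}
V^i_t=V^i_0+\int_0^t\beta^i_s\,ds+B^i_t+\Lambda^{m^N}_t(\theta_i)-M^i_t,\\
\beta^i_t=b(\theta_i,V^i_t)+J^{m^N}_t(\theta_i).
\end{gathered}
\end{equation}
Spikes are registered by the following \emph{cascade rule}, which takes
no time. As long as some potential is at least $1$, take the first such
neuron $i$ and register a spike. Subtract $1$ from its potential, and add
$A(\theta_l,\theta_i)/N$ to the potential of every neuron $l$. By
Lemma~\ref{l:apriori}, this defines the network pathwise for large $N$.
If $\Theta$ is a point and $K=0$, we recover the physical solution of
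\eqref{e:one} considered in \cite{DIRT2}.

We describe neuron $i$ by its continuous part, and set
\[
Z^i_t=V^i_0+\int_0^t\beta^i_s\,ds+B^i_t,
\qquad \mu^N=\frac1N\sum_{i=1}^N\delta_{(\theta_i,Z^i)} .
\]
The $j$-th spike of neuron $i$ is registered as soon as
$Z^i_t+\lambda(\theta_i)\ge j$, where $\lambda$ is the input due to the
spikes registered so far. The rule therefore applies to any $N$
continuous paths. In particular, $m^N$, $V^i$ and $\beta^i$ are
nonanticipating functions of $(Z^1,\dots,Z^N)$.

\subsection{Admissible pairs}
An \emph{input} is a bounded, nonnegative, nondecreasing and
right-continuous map $\Lambda:[0,T)\to C(\Theta)$. For
$(\theta,z)\in\Theta\times\mc C$ and $j\ge1$, let
\[
\tau_j=\tau_j^\Lambda(\theta,z)=\inf\{t<T: z_t+\Lambda_t(\theta)\ge j\},
\qquad \inf\emptyset=\infty .
\]
If $\tau_j<T$, we call $j$ a \emph{spike} and set $y_j=j-z_{\tau_j}$.
This is the input needed to trigger the spike. When $\tau_j>0$,
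\begin{equation}\label{e:y}
\Lambda_{\tau_j-}(\theta)\le y_j\le\Lambda_{\tau_j}(\theta).
\end{equation}
The number of spikes is at most $\|z\|+\sup_t|\Lambda_t|$. The potential
is $V^\Lambda_t=z_t+\Lambda_t(\theta)-\#\{j:\tau_j\le t\}$. For
$\mu\in\mc P$, $t<T$ and $x\in C(\Theta)$, define
\begin{align*}
\Sigma(\mu,\Lambda)&=\int\mu(d\theta,dz)\sum_{j:\,\tau_j<T}\delta_{(\theta,\tau_j)},\\
\Phi_t(x)(\theta)&=\int\mu(d\theta',dz)\,A(\theta,\theta')\,
\#\{j:\tau_j\le t,\ y_j\le x(\theta')\}.
\end{align*}
Thus $\Phi_t(x)$ is the input produced by those spikes, up to time $t$,
that need at most $x$.

\begin{definition}\label{d:adm}
A pair $(\mu,m)\in\mc P\times\mc M$ is \emph{admissible} if the first
marginal of $\mu$ is $\sigma$ and, with $\Lambda=\Lambda^m$,
\begin{itemize}
\item[(A1)] $m=\Sigma(\mu,\Lambda)$;
\item[(A2)] for all $t<T$ and $x\in C(\Theta)$, the inequality
$\Phi_t(x)<x$ implies $\Lambda_t\le x$.
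\end{itemize}
\end{definition}

Condition (A2) says that the input cannot pass a level which it is unable
to sustain. For the model \eqref{e:one}, it reduces to
\[
\mu\big(V^\Lambda_{t-}+\alpha\eta\ge1\big)\ge\eta
\qquad\text{for } 0\le\alpha\eta<\Lambda_t-\Lambda_{t-}.
\]
This is the criterion for physical solutions given in
\cite[Section~2.3]{DIRT2}. For heterogeneous absorbing systems, a related
condition based on iterating a small shock was proposed in \cite{FS}.

Given $m\in\mc M$, set
\[
\beta^m_t(\theta,z)=b\big(\theta,V_t^{\Lambda^m}\big)+J^m_t(\theta),
\qquad
\Psi^m(\theta,z)=\Big(\theta,\;z-\int_0^\cdot\beta^m_s\,ds\Big).
\]
The map $\Psi^m$ is a Borel bijection of $\Theta\times\mc C$. It is
inverted by solving a Lipschitz integral equation between consecutive
spikes, and Gronwall's lemma excludes explosion. Let $\bP^m$ be the image
of $\bP$ under $(\Psi^m)^{-1}$. It is the law of a single neuron driven
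by $m$.

\subsection{Large deviations}
Define $\mc I:\mc P\times\mc M\to[0,\infty]$ by
\[
\mc I(\mu,m)=
\begin{cases}
\Ent(\mu|\bP^m)&\text{if $(\mu,m)$ is admissible},\\
+\infty&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{t:ld}
Assume \textbf{H1)}--\textbf{H4)}. Then $\mc I$ has compact sublevel
sets. For every closed $\mc F$ and every open $\mc O$ in
$\mc P\times\mc M$,
\begin{align*}
\varlimsup_N\frac1N\log\bb P\big((\mu^N,m^N)\in\mc F\big)&\le-\inf_{\mc F}\mc I,\\
\varliminf_N\frac1N\log\bb P\big((\mu^N,m^N)\in\mc O\big)&\ge-\inf_{\mc O}\mc I .
\end{align*}
\end{theorem}

The contraction principle and the compactness of the sublevel sets give
the following.

\begin{corollary}\label{c:ld}
The spike pattern $m^N$ satisfies a large deviations principle with speed
$N$ and rate $\inf_\mu\mc I(\mu,m)$. The set $\mc Z$ of admissible pairs
of the form $(\bP^m,m)$ is nonempty and compact. For each open
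$\mc O\supset\mc Z$ there is $c>0$ such that
$\bb P((\mu^N,m^N)\notin\mc O)\le e^{-cN}$ for large $N$.
\end{corollary}

The elements of $\mc Z$ are the solutions of the mean-field equation that
satisfy (A2). We do not address their uniqueness.

To see that synchronizations have finite cost, consider \eqref{e:one}.
Fix $t_0\in(0,T)$ and $q\in(0,1)$, and let $m=q\delta_{t_0}$. Let $\mu''$
be $P$ conditioned to have no spike under $\Lambda^m$. Let $\mu'$ be $P$
conditioned to have exactly one spike, at time $t_0$, and reweighted so
that $y_1$ is uniform on $[0,\alpha q]$. Then $\mu=q\mu'+(1-q)\mu''$
satisfies (A1). It satisfies (A2) because $\Phi_{t_0}(x)=x$ on
$[0,\alpha q]$. Before the reweighting, $y_1$ has a density bounded below
by $cy$, so $\mu$ has finite entropy. Hence $\mc I(\mu,m)<\infty$,
however small $\alpha$ is.

\section{Proofs}

\subsection{Convergence and bounds}
We set $\bar A=\max A$ and $W^i=V^i_0+B^i$. The letter $C$ denotes
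constants that may change from line to line.

\begin{lemma}\label{l:apriori}
For large $N$, the cascade rule applied to any $N$ paths with empirical
measure $\mu^N$ registers finitely many spikes, and
\begin{equation}\label{e:apriori}
\begin{gathered}
m^N(\Theta\times[0,t])\le C\mu^N(\|z\|_t),\\
|\beta^i_t|\le C\big(1+\|z^i\|_t+\mu^N(\|z\|_t)\big).
\end{gathered}
\end{equation}
The network \eqref{e:net} is well defined, and
\begin{equation}\label{e:gronwall}
\mu^N(\|z\|^2)+\frac1N\sum_i\int_0^T|\beta^i_t|^2dt
\le C\Big(1+\frac1N\sum_i\|W^i\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be the input at some stage, no later than time $t$. Neuron
$i$ has then fired at most $\|z^i\|_t+|\lambda|$ times. For large $N$,
\textbf{H1)} and \textbf{H2)} give
\[
|\lambda|\le\tfrac{1+\alpha}2|\lambda|+\bar A\,\mu^N(\|z\|_t).
\]
This bounds $|\lambda|$, and \eqref{e:apriori} follows. Between spikes,
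\eqref{e:net} is a Lipschitz system. Gronwall's lemma excludes explosion
and gives \eqref{e:gronwall}.
\end{proof}

The drifts have linear growth, so Girsanov's theorem applies
\cite[Corollary~3.5.16]{KS}. The law $\bb P^N$ of $(Z^1,\dots,Z^N)$
satisfies
\begin{equation}\label{e:girsanov}
\log\frac{d\bb P^N}{dP^{\otimes N}}
=\sum_i\Big[\int_0^T\beta^i\,dz^i-\frac12\int_0^T|\beta^i|^2dt\Big].
\end{equation}
The analogous formula holds for $d\bP^m/d\bP$.

Suppose that $m_n\to m$ with bounded masses. Then $J^{m_n}\to J^m$
uniformly. Moreover $\Lambda_t^{m_n}\to\Lambda^m_t$ in $C(\Theta)$
whenever $m(\Theta\times\{t\})=0$. The next lemma is a version of the
continuity of spike times used in \cite{DIRT2}.

\begin{lemma}\label{l:cont}
Let $\Lambda^n,\Lambda$ be uniformly bounded inputs, with
$\Lambda^n_t\to\Lambda_t$ for a dense set of $t$. The following holds for
$\bP$-a.e.\ $(\theta,z)$. If $(\theta_n,z_n)\to(\theta,z)$, then
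\[
\tau_j^{\Lambda^n}(\theta_n,z_n)\wedge T\to\tau_j^\Lambda(\theta,z)\wedge T
\quad\text{for all }j,
\]
and $V^{\Lambda^n}(\theta_n,z_n)\to V^\Lambda(\theta,z)$ in $L^2([0,T])$.
If moreover $\mu_n\to\mu\ll\bP$ and $\sup_n\mu_n(\|z\|^2)<\infty$, then
$\Sigma(\mu_n,\Lambda^n)\to\Sigma(\mu,\Lambda)$.
\end{lemma}

\begin{proof}
If $t_n\to t<T$, monotonicity and right-continuity give
$\varlimsup_n\Lambda^n_{t_n}(\theta_n)\le\Lambda_t(\theta)$. Hence every
limit point in $[0,T)$ of the $j$-th spike times is at least $\tau_j$.

Conversely, suppose that $\tau_j<T$. By the strong Markov property, the
open set $\{t>\tau_j:z_t>z_{\tau_j}\}$ a.s.\ accumulates at $\tau_j$. So
there are convergence times $t$, arbitrarily close to $\tau_j$, with
$z_t+\Lambda_t(\theta)>j$. This proves the convergence of the spike
times. The potentials then converge boundedly for a.e.\ $t$. The last
assertion follows from Skorokhod's representation, since the numbers of
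spikes are uniformly integrable.
\end{proof}

\begin{lemma}\label{l:closed}
For $N$ in a sequence tending to infinity, consider $N$ deterministic
paths with empirical measure $\mu^N$, and let $m^N$ be given by the
cascade rule. Assume that $\mu^N\to\mu\ll\bP$ and
$\sup_N\mu^N(\|z\|^2)<\infty$. Then $\{m^N\}$ is relatively compact, and
$(\mu,m)$ is admissible for each of its limit points $m$.
\end{lemma}

\begin{proof}
By \eqref{e:apriori} the masses are bounded, so we may assume that
$m^N\to m$. We have $m^N=\Sigma(\mu^N,\Lambda^{m^N})$, and (A1) follows
from Lemma~\ref{l:cont}.

Suppose that $\Phi_t(x)<x$. Choose $t'\in(t,T)$ with
$m(\Theta\times\{t'\})=0$ and $\Phi_{t'}(x)<x$. Let $\Phi^N$ be the map
associated with $(\mu^N,m^N)$. The conditions $\tau_j\le t'$ and
$y_j\le x(\theta')$ are closed. Hence Lemma~\ref{l:cont}, Skorokhod's
representation and uniform integrability give
\[
\varlimsup_N\max_\Theta\big(\Phi^N_{t'}(x)-\Phi_{t'}(x)\big)\le0.
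\]
Thus $\Phi^N_{t'}(x)<x$ for large $N$.

Now examine the spikes up to time $t'$ in their order of registration. If
all earlier spikes satisfy $y_j\le x(\theta_i)$, the current input is at
most $\Phi^N_{t'}(x)<x$. The next spike then satisfies
$y_j\le x(\theta_i)$ too. By induction $\Lambda^{m^N}_{t'}\le x$, whence
$\Lambda^m_t\le\Lambda^m_{t'}\le x$.
\end{proof}

\begin{lemma}\label{l:adm}
Let $(\mu,m)$ be admissible, with $\mu\ll\bP$ and $\mu(\|z\|)<\infty$.
Set $\Lambda=\Lambda^m$.
\begin{itemize}
\item[(i)] There is no spike at time $0$, and
$|\Lambda_t-\Lambda_{t-}|\le\alpha$ for $0<t<T$.
\item[(ii)] If an input $\Lambda^+$ satisfies
$\Lambda_t^{\Sigma(\mu,\Lambda^+)}<\Lambda^+_t$ for all $t<T$, then
$\Lambda\le\Lambda^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A spike at time $0$ has $y_j\ge\eps_0$. So $\Phi_0(\eps_0/2)=0$, and
(A2) gives $\Lambda_0\le\eps_0/2$. This rules out such spikes.

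For $t>0$ and $\alpha<\alpha'<1$, take $x=\Lambda_{t-}+\alpha'$. By
\eqref{e:y}, a path has at most one spike at time $t$ with
$y_j\le x(\theta)$. Hence $\Phi_t(x)\le\Lambda_{t-}+\alpha<x$, and so
$\Lambda_t\le x$.

(ii) Let $t$ be the infimum of the times $s$ at which
$\Lambda_s<\Lambda^+_s$ fails, and suppose that $t<T$. Every spike
counted in $\Phi_t(\Lambda_t^+)$ also occurs by time $t$ under the input
$\Lambda^+$. Hence $\Phi_t(\Lambda^+_t)<\Lambda^+_t$, and (A2) gives
$\Lambda_t\le\Lambda^+_t$. Then
$\Lambda_t=\Phi_t(\Lambda^+_t)<\Lambda^+_t$. By right-continuity the
strict inequality persists after $t$, a contradiction.
\end{proof}

\subsection{Upper bound}
We use Sanov's theorem in the form \cite[Theorem~3.5]{DG}. The measures
$\chi^N=N^{-1}\sum_i\delta_{(\theta_i,W^i)}$ satisfy a large deviations
principle with speed $N$. The rate $\mc H(\chi)$ equals $\Ent(\chi|\bP)$
if the first marginal of $\chi$ is $\sigma$, and is infinite otherwise.
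It has compact sublevel sets.

\begin{proposition}\label{p:upper}
Let $N=N_n\to\infty$, and let $\mc A_n$ be events such that
$\varliminf_nN^{-1}\log\bb P(\mc A_n)\ge-a>-\infty$. Along a subsequence
there are outcomes in $\mc A_n$ for which $(\mu^N,m^N)$ converges to a
pair with $\mc I(\mu,m)\le a$.
\end{proposition}

\begin{proof}
By \textbf{H4)}, $\|W^i\|^2$ has an exponential moment. Using also the
exponential supermartingale, we find $\ell$ such that, outside an event
of probability at most $2e^{-(a+1)N}$,
\[
\sum_i\|W^i\|^2\le\ell N,\qquad
\sum_i\Big[\int\beta^idB^i-\frac12\int|\beta^i|^2dt\Big]\le(a+1)N .
\]
When these inequalities hold, \eqref{e:gronwall} bounds
$\mu^N(\|z\|^2)$. It also bounds the expression \eqref{e:girsanov} by
$\ell'N$, for some $\ell'$.

Fix $\eps>0$, and apply Sanov's theorem both to $\chi^N$ and to $\mu^N$
under $P^{\otimes N}$. Outside an event of probability
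$o(\bb P(\mc A_n))$, the two inequalities above hold, $\chi^N$ is within
$\eps$ of $\{\mc H\le a+\eps\}$, and $\mu^N$ is within $\eps$ of
$\{\mc H\le\ell'+a+1\}$.

A diagonal argument gives outcomes in $\mc A_n$, along a subsequence, for
which $\chi^N\to\chi$ with $\mc H(\chi)\le a$, $\mu^N\to\mu\ll\bP$, and
$\mu^N(\|z\|^2)$ is bounded. By Lemma~\ref{l:closed} we may assume that
$m^N\to m$, with $(\mu,m)$ admissible. Now $\chi^N$ is the image of
$\mu^N$ under $\Psi^{m^N}$. By Lemma~\ref{l:cont}, $\chi$ is the image of
$\mu$ under $\Psi^m$. Therefore
$\mc I(\mu,m)=\Ent(\chi|\bP)\le a$.
\end{proof}

The upper bound in Theorem~\ref{t:ld} follows by taking
$\mc A_n=\{(\mu^N,m^N)\in\mc F\}$ along a sequence that realizes the
upper limit.

\subsection{Density of stable laws}
We recall F\"ollmer's formula \cite{F,L}. If $\Ent(\mu|\bP)<\infty$, then
under $\mu$ the canonical process can be written as
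$Z=Z_0+B+\int u\,dt$, with $B$ a Brownian motion and $u$ adapted.
Moreover
\begin{equation}\label{e:follmer}
\Ent(\mu|\bP)=\Ent(\mu_0|\sigma\otimes\nu)+\frac12\,\bb E\int u^2dt ,
\end{equation}
where $\mu_0$ is the law of $(\theta,Z_0)$. Conversely, suppose that a
process has such a decomposition in some filtration, with $\theta$ known
at time $0$. Then its law satisfies \eqref{e:follmer} with $\le$ in place
of $=$.

If one of $\Ent(\mu|\bP^m)$ and $\Ent(\mu|\bP)$ is finite, the entropy
inequality and Gronwall's lemma give $\mu(\|z\|^2)<\infty$. Then
$\beta^m$ is square integrable, and the other entropy is finite too.

\begin{proposition}\label{p:dense}
Let $\mc I(\mu,m)<\infty$. There are $\mu_n\in\mc P$, with first marginal
$\sigma$ and finite entropy, such that:
\begin{itemize}
\item[(a)] $\mu_n\to\mu$, and $\|z\|^2$ is uniformly integrable under the
$\mu_n$;
\item[(b)] $\varlimsup_n\Ent(\mu_n|\bP)\le\Ent(\mu|\bP)$;
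\item[(c)] $m_n\to m$ for every choice of $m_n$ such that the pairs
$(\mu_n,m_n)$ are admissible.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(\theta,Z)$ have law $\mu$, with $Z=Z_0+B+\int u\,dt$. Extend $Z$ to
$[0,T+1]$ by setting $u=0$ after $T$. Let $\Lambda=\Lambda^m$, extended
by $0$ for $t<0$ and by $\Lambda_{T-}$ for $t\ge T$. The quantities
$\tau_j$, $y_j$ and $\Phi_t$ refer to $(\theta,Z)$ and $\Lambda$. Let $M$
be the number of spikes, so that $\bb EM^2<\infty$. Sums over $j$ run
over the spikes.

Let $S\subset(0,T)$ be a Lebesgue null set carrying the singular part of
the time marginal of $m$. We apply Lemma~\ref{l:hit}(ii) to $j-z$ and
$\Lambda(\theta)$, and use $\mu\ll\bP$. It shows that
\[
\bb E\sum_j\one_{\{\tau_j\in S\}}\delta_{(\theta,y_j)}
=\rho(\theta,y)\,\sigma(d\theta)\,dy
\]
for an integrable function $\rho$.

The construction depends on an integer $D\ge16$ and on $h>0$. We first
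let $h\to0$ and then $D\to\infty$; the constants $C$ depend on neither.
For $k\in\bb Z$, set
\[
t_k=kh^2,\qquad I_k=(t_k,t_{k+1}],\qquad a_k=\Lambda_{t_k},\qquad
T_k=t_{k+D+1}.
\]
Set also $\kappa=(D+1)h^2$ and $\kappa'=(D+1)\kappa$. Call $k$
\emph{slow} if $|a_{k+1}-a_{k-D}|\le h$. Since
$\sum_k|a_{k+1}-a_k|\le C$, at most $CD/h$ indices are not slow.

\smallskip
\emph{Step 1: the motion after a spike.} To each spike, say with
$\tau_j\in I_k$, we attach a random path $Y^j$ on $[0,\kappa]$ starting
at $0$. It is a function of $(\theta,\tau_j,y_j)$ and of fresh
independent randomness. Let $e_j$ be the relative entropy of its
conditional law, given $(\theta,Z)$, with respect to Wiener measure.

If $k$ is slow, $Y^j$ is a Brownian motion conditioned to reach $2h$ by
time $Dh^2$. This event has probability at least $1-2/\sqrt D$, so
$e_j\le C/\sqrt D$.

Suppose that $k$ is not slow. Let
$\rho_k(\theta,y)=\rho(\theta,y)\one_{\{a_k(\theta)\le y\le a_{k+1}(\theta)\}}$.
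By \eqref{e:y}, this is the density of the spikes with
$\tau_j\in S\cap I_k$. Draw a centered Gaussian variable $G$ of variance
$Dh^2$. If $\tau_j\notin S$, reject it. If $\tau_j\in S$, accept it with
probability
\[
1\wedge\frac{\rho_k(\theta,y_j-G)}{\rho_k(\theta,y_j)} .
\]
On acceptance set $\xi_j=G$ and $y_j'=y_j-G$. On rejection set
$\xi_j=|G|$ and $y'_j=y_j$. Let $Y^j$ be a Brownian motion conditioned to
equal $h+\xi_j$ at time $r=T_k-\tau_j\in[Dh^2,\kappa)$. We have
\begin{equation}\label{e:yprime}
y_j-\xi_j\le y'_j\le a_{k+1}(\theta).
\end{equation}
The Metropolis step is reversible with respect to $\rho_k$, so
\begin{equation}\label{e:invariance}
\bb E\sum_j\one_{\{\tau_j\in I_k\}}\delta_{(\theta,y'_j)}
=\bb E\sum_j\one_{\{\tau_j\in I_k\}}\delta_{(\theta,y_j)} .
\end{equation}

Let $q_j$ be the conditional probability of rejection, and $\varphi_s$
the centered Gaussian density of variance $s$. The conditional density of
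$\xi_j$ is $f\varphi_{Dh^2}$, with $f\le2$ and
$\int(f-1)_+\varphi_{Dh^2}\le q_j$. Moreover
\[
\frac{\varphi_{Dh^2}(x-h)}{\varphi_r(x)}\le(1+1/D)^{1/2}\,e^{|x|/(Dh)} .
\]
Since $|\xi_j|=|G|$, these bounds give $e_j\le2q_j+C/\sqrt D$. In both
cases, the conditional density of $Y^j$ with respect to Wiener measure is
bounded in $L^2$ by a universal constant.

\smallskip
\emph{Step 2: the total cost vanishes.} We claim that
\begin{equation}\label{e:cost}
\lim_{D\to\infty}\varlimsup_{h\to0}\bb E\sum_je_j=0 .
\end{equation}
It suffices to bound the expected number of rejections. The intervals
$I_k$ with $k$ not slow have total length at most $CDh$. Hence the spikes
in these intervals with $\tau_j\notin S$ have vanishing mass as $h\to0$.

Next, let $E_h$ be the union of those $I_k$ for which $k$ is not slow and
$|a_{k+1}-a_k|\le Dh$. By Lemma~\ref{l:hit}(i),
$\bP(\tau_j\in E_h)\to0$ for each $j$. Since $\mu\ll\bP$ and
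$\bb EM<\infty$, we get $m(\Theta\times E_h)\to0$.

There remain at most $C/(Dh)$ indices $k$, those with
$|a_{k+1}-a_k|>Dh$. In these intervals, the rejections of spikes with
$\tau_j\in S$ have mass
\begin{multline*}
\int\sigma(d\theta)\,\bb E\sum_k\int
\big(\rho_k(\theta,y)-\rho_k(\theta,y-G)\big)_+dy\\
\le\int\sigma(d\theta)\,\bb E\Big[\int|\rho(\theta,y)-\rho(\theta,y-G)|\,dy
+\int_U\rho(\theta,y)\,dy\Big].
\end{multline*}
Here $U$ is the set of points within $|G|$ of $a_k(\theta)$ or
$a_{k+1}(\theta)$, for one of these $k$. The first term vanishes as
$h\to0$, by continuity of translations in $L^1$. The length of $U$ is at
most $C|G|/(Dh)$, which is distributed as $C/\sqrt D$ times the modulus
of a standard Gaussian variable. So the second term vanishes as
$D\to\infty$, uniformly in $h$. This proves \eqref{e:cost}.

\smallskip
\emph{Step 3: the modified path.} Call a spike \emph{active} if $j=1$ or
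$\tau_j-\tau_{j-1}\ge\kappa'$. For an active spike, set
\[
R^j_t=Y^j_{t-\tau_j}-(Z_t-Z_{\tau_j}),\qquad\tau_j\le t\le\tau_j+\kappa .
\]
Let $R^j$ return linearly to $0$ on $[\tau_j+\kappa,\tau_j+\kappa']$, and
vanish elsewhere. These corrections do not overlap. Define
$\tilde Z=Z+\sum_{j\text{ active}}R^j$.

Conditionally on $(\theta,Z)$, write $Y^j=B^j+\int w^j\,dt$ as in
\eqref{e:follmer}. Consider the filtration generated by $\theta$, $Z$,
and the paths $Y^j$ run from the times $\tau_j$. In this filtration $B$
is a martingale, because the fresh randomness is independent of
$(\theta,Z)$. Each $B^j$, run from time $\tau_j$, is also a martingale.
Indeed, it remains one even if $Z$ and the other $Y^l$ are revealed in
advance.

By L\'evy's theorem, $\tilde Z=Z_0+\tilde B+\int\tilde u\,dt$ with
$\tilde B$ a Brownian motion. For an active spike, $\tilde u$ is the
shifted $w^j$ on $[\tau_j,\tau_j+\kappa]$, and
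$\tilde u=u-R^j_{\tau_j+\kappa}/(D\kappa)$ on
$[\tau_j+\kappa,\tau_j+\kappa']$. Elsewhere $\tilde u=u$. Let
$\mc W=\bigcup_j[\tau_j,\tau_j+\kappa]$. The inequalities of Doob and
Cauchy--Schwarz give
\[
\bb E\sum_{j\text{ active}}\sup_t|R^j_t|^2
\le C\kappa\,\bb E\Big[M+\sum_je_j+\int_{\mc W}u^2dt\Big],
\]
and therefore
\[
\bb E\int|\tilde u-u|^2dt\le
C\,\bb E\Big[\frac MD+\sum_je_j+\int_{\mc W}u^2dt\Big].
\]
The length of $\mc W$ is at most $M\kappa$. By \eqref{e:cost} and
dominated convergence, both right-hand sides vanish in our limit. Let
$\tilde\mu$ be the law of $(\theta,\tilde Z)$. By \eqref{e:follmer},
\begin{equation}\label{e:tilde}
\bb E\|\tilde Z-Z\|^2\to0,\qquad
\Ent(\tilde\mu|\bP)\le\Ent(\mu|\bP)+o(1).
\end{equation}
The entropy bound also holds on the time interval $[0,T+1]$.

\smallskip
\emph{Step 4: discarding a few paths.} Let $\eta=(1-\alpha)/4$. Let
$\mc B$ be the event that $Z$ oscillates by more than $\eta$ on some time
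interval of length $\kappa'$, or that $\sup|Y^j|>\eta$ for some $j$. For
fixed $D$, we have $\bb P(\mc B)=o(h^2)$. Indeed, $B$ and the $Y^j$
contribute less than any power of $h$. The drift contributes at most
$\bb P\big(\int u^2dt\ge\eta^2/(4\kappa')\big)=o(\kappa')$.

By Lemma~\ref{l:adm}(i), for small $h$ we have
$|\Lambda_{t+\kappa'}-\Lambda_{t-}|<\alpha+\eta$ for all $t$. Off
$\mc B$, \eqref{e:y} then gives
\[
Z_t+2\eta+\Lambda_t(\theta)<j+1,\qquad\tau_j\le t\le\tau_j+\kappa'.
\]
So all spikes are active, and $|\tilde Z-Z|\le2\eta$. It follows that,
off $\mc B$, the paths $\tilde Z$ and $Z$ have the same spike times under
$\Lambda$, and
\begin{equation}\label{e:after}
\tilde Z_{\tau_j+r}=j-y_j+Y^j_r,\qquad0\le r\le\kappa .
\end{equation}

We also need a positive margin where $\Lambda$ vanishes. Let $g$ be the
density of $\tilde\mu$ with respect to $\bP$ on $[0,T+1]$. Let
$\zeta_j(\eps)$ be the first time at which $\tilde Z$ reaches $j-\eps$.
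Let $\mc G_0$ be the event that $g\le L$, $\|\tilde Z\|\le L$, and
\[
\zeta_j(0)\le\zeta_j(\eps)+\eps^{3/2}
\quad\text{for all $j\le L+1$ with }\zeta_j(\eps)<T .
\]
Choose $L$ large and then $\eps<\min(h,\eps_0/2)$ small, so that
$\bb P(\mc G_0^c)\le h^3$. This is possible by Brownian scaling.

Suppose that on $\mc G_0$ the $j$-th spike of $\tilde Z$ has occurred by
time $t<T$ under the input $\Lambda\vee\eps$, but not under $\Lambda$.
Then $\zeta_j(\eps)\le t<\zeta_j(0)$, so
$\zeta_j(0)\in(t,t+\eps^{3/2}]$. By \textbf{H4)}, first passage times to
positive integers have bounded densities under $P$. The expected number
of such $j$ is thus at most $CL(L+1)\eps^{3/2}$. Decreasing $\eps$, we
may assume that
\begin{equation}\label{e:margin}
\bar A\,CL(L+1)\eps^{3/2}\le h^3\eps/2 .
\end{equation}

Toss an independent coin which fails with probability $h^3$. Let $\mc G$
be the event that $\mc G_0\setminus\mc B$ occurs and the coin does not
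fail. Then $p:=\bb P(\mc G^c)=o(h^2)$. By Cauchy--Schwarz, for small $h$,
\begin{equation}\label{e:lost}
\bar A\,\bb E[M\one_{\mc G^c}]\le h/2 .
\end{equation}

Let $P^\circ$ be $P$ conditioned on $z_t+|\Lambda_t|<1-\eps_0/2$ for all
$t<T$. This event has positive probability, because $\Lambda_0=0$. Such
paths have no spike under $\Lambda\vee\eps$. Let $\hat Z=\tilde Z$ on
$\mc G$, and let $\hat Z$ be an independent sample from $P^\circ$ on
$\mc G^c$. Denote by $\hat\mu\in\mc P$ the law of $(\theta,\hat Z)$.

We have $\hat\mu=(1-p)\mu'+p\mu''$, where $(1-p)\mu'\le\tilde\mu$ and
$d\mu''/d\bP\le C/p$. The entropy is convex. It is also concave up to the
entropy of the mixing weights. Hence
\begin{equation}\label{e:hat}
\Ent(\hat\mu|\bP)\le\Ent(\tilde\mu|\bP)+Cp\log(1/p).
\end{equation}
Moreover $\bb E\|\hat Z-Z\|^2\to0$.

\smallskip
\emph{Step 5: the input is trapped.} Let $(\hat\mu,\hat m)$ be any
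admissible pair, and set $\hat\Lambda=\Lambda^{\hat m}$. We prove that
\begin{equation}\label{e:trap}
\Lambda_{t-\kappa}-h\le\hat\Lambda_t\le\Lambda_t+h,\qquad0\le t<T .
\end{equation}
By the independence of the coin and \eqref{e:margin},
\[
\Lambda_t^{\Sigma(\hat\mu,\Lambda\vee\eps)}
\le(1-h^3)\Lambda_t+h^3\eps/2<\Lambda_t\vee\eps .
\]
The upper bound in \eqref{e:trap} follows from Lemma~\ref{l:adm}(ii).

For the lower bound, let $\hat\tau_j$ be the spike times of $\tilde Z$
under $\hat\Lambda$. We show by induction on $k$, as long as $T_k<T$,
that
\begin{equation}\label{e:ind}
\text{a.s.\ on }\mc G,\qquad
\tau_j\le t_{k+1}\ \Longrightarrow\ \hat\tau_j\le T_k .
\end{equation}
By (A1) for both pairs and \eqref{e:lost}, this implies
\begin{equation}\label{e:ind2}
\hat\Lambda_{T_k}\ge a_{k+1}-h/2 ,
\end{equation}
which gives the lower bound in \eqref{e:trap}. For $-D-1\le k<0$ there is
nothing to prove. Let $k\ge0$, and assume \eqref{e:ind} for smaller
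indices. Only the spikes with $\tau_j\in I_k$ need to be considered.

Suppose that $k$ is slow. By \eqref{e:ind2} at the index $k-D-1$, for
$t\ge t_k$ we have
\[
\hat\Lambda_t(\theta)\ge a_{k-D}(\theta)-h/2
\ge a_{k+1}(\theta)-2h\ge y_j-2h .
\]
The path $Y^j$ reaches $2h$ by time $Dh^2$. So \eqref{e:after} gives
$\hat\tau_j\le\tau_j+Dh^2\le T_k$.

Suppose that $k$ is not slow, and let $x=\hat\Lambda_{T_k}$. By
\eqref{e:after} and \eqref{e:yprime}, on $\mc G$ we have
$\tilde Z_{T_k}\ge j-y'_j+h$. Therefore
\begin{equation}\label{e:fire}
y'_j\le x(\theta)+h\ \Longrightarrow\ \hat\tau_j\le T_k .
\end{equation}
Combine this with (A1) for $(\hat\mu,\hat m)$, the induction hypothesis
and \eqref{e:lost}. Using \eqref{e:invariance} in the last step, we get
\begin{align*}
x&\ge a_k+\bb E\big[A(\cdot,\theta)\,
\#\{j:\tau_j\in I_k,\ y'_j\le x(\theta)+h\}\big]-h/2\\
&\ge\Phi_{t_{k+1}}(x+h)-h/2 .
\end{align*}
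Thus $\Phi_{t_{k+1}}(x+h)<x+h$. Condition (A2) for the original pair
$(\mu,m)$ now yields $a_{k+1}\le x+h$. By \eqref{e:yprime}, the premise
of \eqref{e:fire} then holds for every spike in $I_k$. This proves
\eqref{e:ind}.

\smallskip
\emph{Conclusion.} Let $D_n\to\infty$, let $h_n\to0$ fast enough, and let
$\mu_n$ be the corresponding $\hat\mu$. Properties (a) and (b) follow
from \eqref{e:tilde}, \eqref{e:hat} and the convergence of $\hat Z$. If
the pairs $(\mu_n,m_n)$ are admissible, \eqref{e:trap} shows that the
inputs $\Lambda^{m_n}$ are uniformly bounded and converge to $\Lambda$ at
its continuity points. By Lemma~\ref{l:cont},
$m_n=\Sigma(\mu_n,\Lambda^{m_n})\to\Sigma(\mu,\Lambda)=m$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[End of the proof of Theorem~\ref{t:ld}]
Let $(\mu,m)\in\mc O$ with $\mc I(\mu,m)<\infty$. We restrict $N$ to a
sequence that realizes the lower limit in the theorem. Let $\mu_n$ be as
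in Proposition~\ref{p:dense}, and disintegrate it as
$\sigma(d\theta)\mu_{n,\theta}(dz)$.

By \textbf{H1)} and optimal coupling, there are probabilities
$\sigma_i^N$ on $\Theta$ such that
\[
\frac1N\sum_i\sigma^N_i=\sigma,\qquad
\frac1N\sum_i\int\operatorname{dist}(\theta,\theta_i)\,\sigma_i^N(d\theta)\to0 .
\]
Let $\bb Q^N_n$ be the law of $N$ independent paths, the $i$-th one
having law $\int\sigma_i^N(d\theta)\,\mu_{n,\theta}$. By convexity,
\begin{equation}\label{e:conv}
\Ent(\bb Q^N_n|P^{\otimes N})\le N\Ent(\mu_n|\bP).
\end{equation}
For fixed $n$, $\mu^N\to\mu_n$ in $\bb Q_n^N$-probability, and
$\mu^N(\|z\|^2)$ has mean $\mu_n(\|z\|^2)$. By Lemma~\ref{l:closed},
$m^N$ approaches in probability the set of $m'$ for which $(\mu_n,m')$ is
admissible. In view of (a) and (c), we can choose $N=N_n$ growing so fast
that, under $\bb Q_n=\bb Q_n^{N_n}$,
\begin{equation}\label{e:lln}
(\mu^N,m^N)\to(\mu,m)\quad\text{in probability.}
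\end{equation}

We now compute the entropy with respect to $\bb P^N$. Let $\iota$ be an
independent uniform label in $\{1,\dots,N\}$, and let $(\theta,Z)$ have
law $\mu$. By \eqref{e:lln}, \eqref{e:apriori} and Lemma~\ref{l:cont},
the triple $(\theta_\iota,z^\iota,\beta^\iota)$ converges in law to
$(\theta,Z,\beta^m)$ in $\Theta\times\mc C\times L^2([0,T])$. By (a) and
\eqref{e:apriori}, the squared norms are uniformly integrable. In
particular $\bb E\int|\beta^\iota|^2dt\to\bb E\int|\beta^m|^2dt$.

Let $\phi=\sum_l\phi_l\one_{(r_l,r_{l+1}]}$ be a simple process, where
each $\phi_l$ is a bounded continuous function of the type and of the
path up to time $r_l$. Then
$\bb E\int\phi\,dz^\iota\to\bb E\int\phi\,dZ$. By \eqref{e:follmer},
\eqref{e:conv} and (b), the drift of $z^\iota$ is bounded in $L^2$. Hence
\[
\varlimsup_n\Big|\bb E\int(\beta^\iota-\phi)\,dz^\iota\Big|
\le C\Big(\bb E\int|\beta^m-\phi|^2dt\Big)^{1/2},
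\]
and the same bound holds for $|\bb E\int(\beta^m-\phi)\,dZ|$. Such $\phi$
are dense among square integrable adapted processes, so
$\bb E\int\beta^\iota dz^\iota\to\bb E\int\beta^mdZ$. From
\eqref{e:girsanov}, \eqref{e:conv} and (b) we obtain
\begin{align*}
\varlimsup_n\frac1N\Ent(\bb Q_n|\bb P^N)
&\le\Ent(\mu|\bP)-\bb E\Big[\int\beta^mdZ-\frac12\int|\beta^m|^2dt\Big]\\
&=\Ent(\mu|\bP^m).
\end{align*}
Let $\mc A$ be the event $\{(\mu^N,m^N)\in\mc O\}$. The entropy
inequality gives
\[
\log\bb P^N(\mc A)\ge-\frac{\Ent(\bb Q_n|\bb P^N)+\log2}{\bb Q_n(\mc A)} .
\]
By \eqref{e:lln}, $\bb Q_n(\mc A)\to1$. The lower bound follows.

Finally, suppose that $\mc I(\mu_n,m_n)\le a$ for all $n$. By the lower
bound, there are $N_n\to\infty$ such that $(\mu^{N_n},m^{N_n})$ lies
within $1/n$ of $(\mu_n,m_n)$ with probability at least
$e^{-N_n(a+1/n)}$. Proposition~\ref{p:upper} then shows that a
subsequence of $(\mu_n,m_n)$ converges to a pair with $\mc I\le a$. So
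the sublevel sets are compact.
\end{proof}

\appendix
\section{Hitting times of monotone barriers}

No regularity is assumed on the barrier in the following lemma. The
first assertion says that, on a set of times of small length, hits can
only occur where the barrier moves faster than the Brownian scale. As
above, $t_k=kh^2$ and $I_k=(t_k,t_{k+1}]$.

\begin{lemma}\label{l:hit}
Let $\lambda:[0,\infty)\to[0,\infty)$ be bounded, nondecreasing and
right-continuous. Let $Y$ be a Brownian motion with any initial law, and
set $\tau=\inf\{t\ge0:Y_t\le\lambda_t\}$.
\begin{itemize}
\item[(i)] Fix $D>0$. For $h>0$, let $E_h\subset(0,T+1]$ be a union of
intervals $I_k$ such that $\lambda_{t_{k+1}}-\lambda_{t_k}\le Dh$. If the
length of $E_h$ tends to $0$ as $h\to0$, then $\bb P(\tau\in E_h)\to0$.
\item[(ii)] If $S\subset(0,T]$ is a Lebesgue null Borel set, then
$\bb P(\tau\in S,\,Y_\tau\in\cdot)$ is absolutely continuous.
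\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the $\sigma$-finite law of Brownian motion started from
Lebesgue measure. By time reversal, the density of $Y_t$ on $\{\tau>t\}$
under $\Pi$ is
\[
v(t,x)=\bb P\big(x+B_r>\lambda_{t-r}\text{ for all }0\le r\le t\big).
\]
It is positive for $x>\lambda_t$. Apply the Markov property at an
arbitrary positive time. It shows that, on $\{\tau>0\}$, the law of
$(\tau,Y_\tau)$ under $\bb P$ is absolutely continuous with respect to
its law under $\Pi$. It is therefore enough to treat $\Pi$. Let $\pi$ be
the law of $\tau$ under $\Pi$, restricted to $(0,T+1]$. This is a finite
measure; let $\pi^{\rm ac}$ be its absolutely continuous part.

The function $v$ is nondecreasing in $x$. Since $\lambda$ is monotone, it
is nonincreasing in $t$. On the open set $\{t>0,\,x>\lambda_t\}$ it
solves $\partial_tv=\frac12\partial_x^2v$, by the Markov property. Hence
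$v(t,\cdot)$ is concave on $(\lambda_t,\infty)$. This also holds for
$t=0$.

(i) Let $I_k\subset E_h$, and write $t=t_k$ and $w=v(t,\lambda_t+h)$. By
concavity and monotonicity, $v(t,\lambda_t+y)\le w\max(1,y/h)$ for $y>0$.
Therefore
\[
\pi(I_k)\le w\int_0^\infty\max(1,y/h)\,
\bb P\Big(\max_{r\le h^2}B_r\ge y-Dh\Big)\,dy=C_D\,wh .
\]

For a lower bound, let $t<r<r'$. Consider a path which is alive at time
$t$, at a position $y>\lambda_r$. If its first visit to the level
$\lambda_r$ after time $t$ occurs in $(r,r']$, then $\tau\in(r,r']$. Let
$q_s(x)=x(2\pi s^3)^{-1/2}e^{-x^2/2s}$ be the first passage density. We
obtain
\[
\pi((r,r'])\ge w\int_h^\infty dx\int_r^{r'}q_{s-t}(x)\,ds .
\]
Letting $r'\downarrow r$, we see that the density of $\pi^{\rm ac}$ at
a.e.\ $r\in I_k$ is at least
\[
w\,\big(2\pi(r-t)\big)^{-1/2}e^{-h^2/2(r-t)} .
\]
Integration gives $\pi^{\rm ac}(I_k)\ge c\,wh$, with a universal $c>0$.
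Summing over $k$, we conclude that
$\pi(E_h)\le c^{-1}C_D\,\pi^{\rm ac}(E_h)\to0$.

(ii) We show that $\Pi(\tau\in S,\,Y_\tau\in U)\le|U|$ for each bounded
interval $U$. By inner regularity we may take $S$ compact. The intervals
$I_k$ that meet $S$ then have vanishing total length. By (i), those with
$\lambda_{t_{k+1}}-\lambda_{t_k}\le Dh$ contribute $o(1)$.

There are at most $\sup\lambda/(Dh)$ others. If $\tau\in I_k$ and
$Y_\tau\in U$, the path visits the interval
$U_k=U\cap[\lambda_{t_k},\lambda_{t_{k+1}}]$ during $I_k$. Lebesgue
measure is invariant, so this event has $\Pi$-measure at most
$|U_k|+Ch$. Summing over $k$ and letting $h\to0$ gives the bound
$|U|+C\sup\lambda/D$. We conclude by letting $D\to\infty$.
\end{proof}

\end{document}
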